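# Linear extension of metrics: an exact criterion, and complete, proper and totally bounded metrics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Banakh and Bessaga constructed positive linear operators extending metrics from closed subsets of stratifiable spaces. We replace stratifiability by a necessary and sufficient condition. For metrizable spaces we construct an operator that has all the properties of theirs and also preserves complete metrics and proper metrics. We weaken their dimension hypothesis for totally bounded pseudometrics and show that it cannot be deleted. Finally, we show that their problem on uniformly continuous pseudometrics has no linear solution.

## 1. Known and new results

All spaces are Tychonoff, and $X$ is a subspace of $Y$ containing two distinct points $a,b$. Pseudometrics need not be continuous. A metric is *dominating* if its topology is finer than the given one, and *admissible* if the two topologies agree. It is *proper* if it is admissible and its closed balls are compact. A metric $p$ on a uniform space $Z$ is *uniformly dominating* if the identity $(Z,p)\to Z$ is uniformly continuous.

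For $A\subset B$, an **extender** is a positive linear map $L:\mathbb R^A\to\mathbb R^B$ such that:

- $Lf|_A=f$ and $L1=1$;
- $L$ is continuous for pointwise convergence;
- $L$ sends bounded continuous functions to continuous functions.

Every extender is an isometry for the supremum distance. It is **strong** if it also preserves all continuous functions and is continuous for the compact-open topology (uniform convergence on compact sets). A **metric extender** for $(Y,X)$ is an extender $\mathbb R^{X\times X}\to\mathbb R^{Y\times Y}$ that preserves pseudometrics and metrics.

### Previous results

- Banakh and Bessaga [BB, Theorem 1] proved that a strong metric extender exists if $Y$ is stratifiable and $X$ is closed. See also Banakh [Ba2].
- If $Y$ is a metrizable uniform space, their operator preserves dominating, admissible and uniformly dominating metrics [BB, Theorem 2]. For complete $Y$, they prove that it preserves those complete admissible metrics that are *uniformly dominating*. For totally bounded $Y$ with $\dim(Y\setminus X)<\infty$, it preserves totally bounded pseudometrics.
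- Banakh [Ba2, Theorem 3.1] preserves all complete admissible metrics when $Y$ is completely metrizable and $X$ is *compact*. For total boundedness he also assumes $\dim(Y\setminus X)<\infty$.
- Ishiki [I2] constructed an isometric extension map on admissible metrics that preserves completeness when $Y$ is completely metrizable. His construction does not give linearity. He extended individual proper metrics in [I1], and asked for a simultaneous extension of proper metrics in [I2, §5].
- The closing problem of [BB] asks for a "nice" operator extending bounded uniformly continuous pseudometrics. A nonlinear operator is given in [BBST]. Repovš and Zarichnyi [RZ] showed that continuous linear operators need not exist for Lipschitz pseudometrics.

Dugundji compacta [Ba1] and variable domains [TZ] are other directions, which we do not treat.

### New results

The first theorem says that extending metrics linearly is no harder than extending functions linearly.

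**Theorem A.** *Suppose $X$ admits a continuous metric. The following are equivalent.*

1. *There is a metric extender $T$ for $(Y,X)$.*
2. *There is an extender $L:\mathbb R^X\to\mathbb R^Y$, and $Y$ has a continuous metric in which $X$ is closed.*

*If $Y\times Y$ is a $k$-space, for example if $Y$ is first countable, the equivalence also holds with "strong" added to both statements. For arbitrary $Y$, if $L$ is strong, then $T$ can be chosen to be compact-open continuous and to preserve all continuous pseudometrics.*

The construction also recovers [BB, Theorem 1] in full; see the end of §3.

Call a closed set $X$ a **piecewise retract** of $Y$ if $Y\setminus X$ is a union of finitely many open sets $W_i$ such that $X$ is a retract of each $X\cup W_i$.

**Theorem B.** *Let $X$ be closed in a metrizable uniform space $Y$. There is a single strong metric extender $T$ that preserves dominating, admissible and uniformly dominating metrics and has the following properties.*

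**(a)** *If $Y$ is complete, $T$ preserves all complete admissible metrics.*

**(b)** *If $Y$ is locally compact and separable and $X$ is not compact, $T$ preserves proper metrics and complete admissible metrics.*

**(c)** *If $Y$ is totally bounded and $X$ is a piecewise retract, $T$ preserves totally bounded pseudometrics.*

*Moreover, $X$ is a piecewise retract if $\dim(Y\setminus X)<\infty$, or $\dim\partial X<\infty$ (in particular if $\dim X<\infty$), or $X$ is a neighbourhood retract.*

Theorem B contains [BB, Theorem 2]. Part (a) removes both the uniform domination assumed in [BB] and the compactness assumed in [Ba2].

Part (b) answers Ishiki's question on proper metrics. For noncompact $Y$ its hypothesis on $X$ is necessary, since extenders preserve boundedness. If $X$ is compact, take a proper continuous $g:Y\to[0,\infty)$ vanishing on $X$. Then $Tp(y,y')+|g(y)-g(y')|$ defines an affine isometric extension of proper metrics.

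**Theorem C.**

1. *There are a locally compact separable metrizable space $Y$ and a closed set $X$ for which no positive linear extension operator $C_b(X\times X)\to C_b(Y\times Y)$ sends all totally bounded admissible metrics to totally bounded pseudometrics.*
2. *There are a countable complete bounded metric space $Y$ and a closed set $X$ for which no additive map extends the bounded uniformly continuous pseudometrics on $X$ to uniformly continuous pseudometrics on $Y$.*

Here $C_b$ denotes the bounded continuous functions. By (1), the dimension hypothesis in [BB] and [Ba2] cannot simply be deleted. By (2), the problem of [BB] has a negative answer whenever "nice" includes additivity.

We do not claim that the $k$-space assumption in Theorem A, or the piecewise retract condition in Theorem B, is necessary.

## 2. Random retractions

Averaging a metric over measurable $X$-valued functions is an idea of Zarichnyi [Za], also used in [BB]. Lemma 3 is a variant of the point-separating series of Pikhurko [Pi] and [BB].

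A *random map* $\xi:Y\to X$ is a family $(\xi_y)_{y\in Y}$ of $X$-valued random variables on one probability space, each taking finitely many values. We call it:

- *continuous* if, for each $y_0$ and each choice of open neighbourhoods $V_x\ni x$ ($x\in X$), we have $\mathbb P(\xi_y\in V_{\xi_{y_0}})\to1$ as $y\to y_0$;
- a *random retraction* if it is continuous and $\xi_x\equiv x$ for $x\in X$;
- *compactly supported* if, for each compact $K\subset Y$, all values of all $\xi_y$, $y\in K$, lie in one compact subset of $X$.

Put
$$D_\xi p(y,y')=\mathbb E\,p(\xi_y,\xi_{y'}).$$
Recall that a set-valued map $u$ is *upper semicontinuous* if $\{y:u(y)\subset U\}$ is open for every open $U$.

**Lemma 1.** *Let $\xi$ be a random retraction. Then $D_\xi$ is an extender preserving pseudometrics. If $\xi$ is compactly supported, $D_\xi$ is compact-open continuous, and it is strong when $Y\times Y$ is a $k$-space. It is also strong if the values of $\xi_y$ lie in $u(y)$ for an upper semicontinuous finite-valued map $u$.*

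*Proof.* In the first assertion, only the continuity of $D_\xi p$ for bounded continuous $p$ needs proof. Fix $y_0,y_0'$ and $\varepsilon>0$. Choose neighbourhoods with $|p-p(x,x')|<\varepsilon$ on $V_x\times V_{x'}$ for the finitely many values $x$ of $\xi_{y_0}$ and $x'$ of $\xi_{y_0'}$. Then
$$|D_\xi p(y,y')-D_\xi p(y_0,y_0')|\le\varepsilon+2\|p\|\big(\mathbb P(\xi_y\notin V_{\xi_{y_0}})+\mathbb P(\xi_{y'}\notin V_{\xi_{y_0'}})\big),$$
and both probabilities tend to $0$.

If $\xi$ is compactly supported, compact-open continuity is immediate. Moreover, for continuous $p$ and compact $K$, the function $D_\xi p$ agrees on $K\times K$ with $D_\xi\tilde p$, where $\tilde p$ is a bounded truncation of $p$. So it is continuous on compact sets, which suffices in a $k$-space.

In the last case, $\xi$ is compactly supported because $u$ maps compact sets to compact sets. A continuous $p$ is bounded on $U\times U$ for some open $U\supset u(y_0)\cup u(y_0')$. Hence the truncation argument works on a neighbourhood of $(y_0,y_0')$. ∎

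Let $(\lambda_i)_{i\in I}$ be a locally finite partition of unity on a space $Z$, and order $I$ linearly. Its *sampler* $i(z,t)$, for $t\in[0,1)$, is the unique $i$ with
$$\sum_{j<i}\lambda_j(z)\le t<\sum_{j\le i}\lambda_j(z).$$
In particular $\lambda_{i(z,t)}(z)>0$.

**Lemma 2.** *For every $z_0$ and $\varepsilon>0$ there are a neighbourhood $O$ of $z_0$ and a set $B\subset[0,1)$ of measure less than $\varepsilon$ such that $i(z,t)=i(z_0,t)$ for all $z\in O$ and $t\notin B$.*

*Proof.* Near $z_0$ there are only finitely many different partial sums, and they are continuous. Let $B$ be a small neighbourhood of the set of their values at $z_0$. ∎

Suppose $d$ is a continuous metric on $Z$. For each $n\ge1$, choose a locally finite partition of unity on $(Z,d)$ whose supports have diameter less than $2^{-n}$. Take it finite if $d$ is totally bounded. We call the corresponding samplers $i_n$ the *samplers of $d$*. They satisfy
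$$d(z,z')\ge2^{-n}\ \Longrightarrow\ i_n(z,t)\ne i_n(z',t)\quad\text{for all }t.\tag{1}$$

**Lemma 3.** *Let $d\le1$ be a continuous metric on $Y$. There is a continuous random map $c:Y\to\{a,b\}$ such that each $c_y$ is uniformly distributed and*
$$\sigma(y,y'):=\mathbb P(c_y\ne c_{y'})\ge\tfrac12d(y,y').$$
*If $d$ is totally bounded, so is the pseudometric $\sigma$.*

*Proof.* Choose independently an integer $n\ge1$ with probability $2^{-n}$, a uniform $t\in[0,1)$, and a uniform colour $\gamma(m,i)\in\{a,b\}$ for each level $m$ and each index $i$ of that level. Put $c_y=\gamma(n,i_n(y,t))$. For fixed $y$ only countably many colours are involved, so $c_y$ is measurable. We have
$$\sigma(y,y')=\tfrac12\sum_n2^{-n}\,\big|\{t:i_n(y,t)\ne i_n(y',t)\}\big|.$$
Lemma 2 gives continuity. The numbers $2^{-n}\le d(y,y')$ have sum at least $d(y,y')$, so (1) gives the lower bound.

For a finite partition with partial sums $\Lambda_i:Y\to[0,1]$, the measure above is at most $\sum_i|\Lambda_i(y)-\Lambda_i(y')|$. So if $d$ is totally bounded, $\sigma$ is a uniform limit of totally bounded pseudometrics. ∎

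**Mixing.** Let $r:Y\to[0,\frac12]$ be continuous with $r^{-1}(0)=X$. Let $\xi$ be a random retraction and $\eta:Y\to X$ a continuous random map. Take $\xi$, $\eta$ and a uniform $s\in[0,1)$ to be independent, and put
$$(\xi*\eta)_y=\begin{cases}\eta_y,&s<r(y),\\ \xi_y,&s\ge r(y).\end{cases}$$
The same branch is used at $y$ and $y_0$ except with probability $|r(y)-r(y_0)|$. Hence $\xi*\eta$ is a random retraction. Write $r=r(y)$ and $r'=r(y')$. If $r\le r'$, then
$$D_{\xi*\eta}p(y,y')=r\,D_\eta p(y,y')+(r'-r)\,\mathbb E\,p(\xi_y,\eta_{y'})+(1-r')\,D_\xi p(y,y').\tag{2}$$

Let $p$ be a pseudometric and $\eta=c$. Then $D_cp=p(a,b)\sigma$. By independence and the triangle inequality, $\mathbb E\,p(\xi_y,c_{y'})\ge\frac12p(a,b)$. Since $d\le1$, we obtain
$$D_{\xi*c}\,p(y,y')\ge\tfrac12\,p(a,b)\max\{r,r'\}\,d(y,y').\tag{3}$$
In particular, $D_{\xi*c}$ is a metric extender.

## 3. Proof of Theorem A

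Let $P_f(X)$ be the space of finitely supported probability measures on $X$, with the weak topology induced by $C_b(X)$. A continuous linear functional on $\mathbb R^X$ depends on finitely many coordinates. So the extenders $\mathbb R^X\to\mathbb R^Y$ are exactly the maps
$$Lf(y)=\int f\,d\mu_y,$$
where $y\mapsto\mu_y\in P_f(X)$ is continuous and $\mu_x=\delta_x$ for $x\in X$.

The key step is to realize all these measures continuously on one probability space. For metrizable spaces, such Skorokhod representations appear in [BD, BBK]. We need only a continuous metric, and we take quantiles with respect to a random linear order.

**Proposition 4.** *If $X$ admits a continuous metric, there is a continuous random map $Q:P_f(X)\to X$ such that $Q_\mu$ has law $\mu$ and takes all its values in $\operatorname{supp}\mu$.*

*Proof.* Let $i_n$ be the samplers of a continuous metric $d$. For $\omega=(t_n)\in[0,1)^{\mathbb N}$, assign to $x$ the code $(i_n(x,t_n))_{n\ge1}$. Distinct points have distinct codes by (1), so the lexicographic order of codes gives a linear order $<_\omega$ on $X$.

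On $[0,1)^{\mathbb N}\times[0,1)$ with the product Lebesgue measure, let $Q_\mu(\omega,s)$ be the unique $x$ with
$$\mu\{z:z<_\omega x\}\le s<\mu\{z:z\le_\omega x\}.$$
By (1), the order on $\operatorname{supp}\mu$ is determined by finitely many step functions of the $t_n$. So $Q_\mu$ is measurable. For each fixed $\omega$ it has law $\mu$.

To prove continuity, fix $\mu$ with support $\{x_1,\dots,x_k\}$, neighbourhoods $V_j\ni x_j$, and $\varepsilon,\delta>0$. Choose $N$ with $2^{-N}\le d(x_i,x_j)$ for all $i\ne j$. By Lemma 2 we may shrink the $V_j$ to disjoint open sets with the following property: for $\omega$ outside an event $B$ of probability less than $\varepsilon$, the first $N$ letters of the code are constant on each $V_j$. For such $\omega$, if $x_i<_\omega x_j$, then every point of $V_i$ precedes every point of $V_j$.

Every $\nu$ near $\mu$ satisfies $\nu(V_j)>\mu\{x_j\}-\delta$ for all $j$. Fix such a $\nu$ and $\omega\notin B$. Let $[\alpha,\beta)$ be the interval of those $s$ for which $Q_\mu(\omega,s)=x_j$. Suppose $Q_\nu(\omega,s)\in V_i$ with $i\ne j$.

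- If $x_i<_\omega x_j$, then $s<1-\sum_{x_l\ge_\omega x_j}\nu(V_l)<\alpha+k\delta$.
- If $x_i>_\omega x_j$, then $s\ge\sum_{x_l\le_\omega x_j}\nu(V_l)>\beta-k\delta$.

So this happens only on a subset of $[\alpha,\beta)$ of measure at most $2k\delta$. Also $\mathbb P(Q_\nu\notin\bigcup_jV_j)<k\delta$. Hence $Q_\nu$ misses the neighbourhood assigned to $Q_\mu$ with probability at most $\varepsilon+2k^2\delta+k\delta$. ∎

**Proof that statement 2 implies statement 1.** Let $d\le1$ be a continuous metric on $Y$ in which $X$ is closed. Put
$$r=\tfrac12d(\cdot,X),\qquad\xi_y=Q_{\mu_y},\qquad T=D_{\xi*c}.$$
Then $\xi$ is a random retraction, so $T$ is a metric extender by §2. The values of $(\xi*c)_y$ lie in $F_y=\operatorname{supp}\mu_y\cup\{a,b\}$.

Now suppose $L$ is strong. For compact $K\subset Y$ there is a compact $K'\subset X$ such that $|Lf|\le1$ on $K$ whenever $f$ vanishes on $K'$. Applying this to multiples of $1_{X\setminus K'}$ shows that $\operatorname{supp}\mu_y\subset K'$ for $y\in K$. By Lemma 1, $T$ is compact-open continuous, and it is strong if $Y\times Y$ is a $k$-space.

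Let $p$ be a continuous pseudometric and $y_0\in Y$. Put $M=\max_{x\in F_{y_0}}p(x,a)$ and $f=\max\{p(\cdot,a)-M,0\}$. For $x\in X$ and $x_0\in F_{y_0}$ we have $p(x,x_0)\le\min\{p(x,x_0),2M\}+f(x)$. Since $f(a)=f(b)=0$,
$$Tp(y,y_0)\le T(\min\{p,2M\})(y,y_0)+Lf(y).$$
The right side is continuous in $y$ and vanishes at $y_0$. Hence the pseudometric $Tp$ is continuous.

**Proof that statement 1 implies statement 2.** The formula $Lf(y)=T(f\circ\mathrm{pr}_1)(y,a)$ defines an extender, which is strong if $T$ is. Let $\mu_y$ be its measures. Applying $T$ to a bounded continuous metric on $X$ gives a bounded continuous metric $e$ on $Y$. Put
$$g(y)=\int e(y,x)\,d\mu_y(x).$$
Then $g^{-1}(0)=X$. The function $g$ is continuous at each $y_0$, because
$$\big|g(y)-L\big(e(y_0,\cdot)|_X\big)(y)\big|\le e(y,y_0).$$
So $X$ is closed in the continuous metric $e(y,y')+|g(y)-g(y')|$. ∎

**Two special cases.** Let $X$ be closed in a stratifiable space $Y$. Borges' results [Bo], as recalled in [BB, §§1–2], give statement 2 with $\operatorname{supp}\mu_y\subset u(y)$ for an upper semicontinuous finite-valued $u$. By Lemma 1 our $T$ is strong. This is [BB, Theorem 1].

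Next, let $X$ be any space with a continuous metric, possibly not even normal. Then $D_Q$ is a metric extender for $(P_f(X),X)$: for a metric $p$, the equality $D_Qp(\mu,\nu)=0$ forces $Q_\mu=Q_\nu$ almost surely, and so $\mu=\nu$. By contrast, there is no *functorial* linear extension of pseudometrics to probability measures [BP].

## 4. Proof of Theorem B

We may assume $X\ne Y$. Let $d\le1$ be a metric generating the uniformity of $Y$.

### 4.1. Piecewise retracts

Following Dugundji, for $z\notin X$ let $U_z$ be the open ball about $z$ of radius $\frac14d(z,X)$. Choose $x_z\in X$ with $d(z,x_z)<2d(z,X)$. Then
$$d(y,x_z)\le3d(y,X)\qquad(y\in U_z).\tag{4}$$

We use Ostrand's theorem [Os]: every open cover of a metrizable space of covering dimension at most $n$ has an open refinement that is a union of $n+1$ families, each consisting of pairwise disjoint sets.

*Suppose $\dim(Y\setminus X)\le n$.* Refine $(U_z)$ in this way, and let $W_j$ be the union of the $j$th family. Map each member of that family to a point $x_z$ such that $U_z$ contains it. By (4), this defines a retraction $X\cup W_j\to X$.

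*Suppose $X$ is a retract of an open set $O$.* Choose an open $G$ with $X\subset G\subset\overline G\subset O$. Use $O\setminus X$ with the given retraction, and $Y\setminus\overline G$ with a constant map.

*Suppose $A=\partial X$ has dimension at most $n$.* If $A$ is empty, the previous case applies. Otherwise, for each $k\ge1$, cover $A$ by nonempty relatively open sets of diameter less than $2^{-k}$, forming families $\mathcal V_{k,0},\dots,\mathcal V_{k,n}$ of pairwise disjoint sets. For $V\in\mathcal V_{k,j}$ put
$$\widetilde V=\{y\in Y:d(y,V)<\min(2^{-k},d(y,A\setminus V))\},$$
where $d(y,\emptyset)=\infty$. These open sets contain $V$ and are disjoint within each family.

Choose open sets $G_k\supset A$ with $\overline{G_{k+1}}\subset G_k$, such that $G_k$ is covered by the sets $\widetilde V$ of level $k$. Put $G_0=Y$ and
$$S_k=G_k\setminus(X\cup\overline{G_{k+2}}),\qquad k\ge0.$$
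These open sets cover $Y\setminus X$, and $S_k\cap S_l=\emptyset$ when $|k-l|\ge2$.

Fix $j$ and a parity. The sets $S_k\cap\widetilde V$, with $k\ge1$ of that parity and $V\in\mathcal V_{k,j}$, are pairwise disjoint. On their union, map $S_k\cap\widetilde V$ to a point of $V$. This moves points by at most $2^{1-k}$. Together with $S_0$, mapped to $a$, we get $2n+3$ open sets with locally constant maps to $X$.

A sequence in $Y\setminus X$ converging to a point of $X$ has its limit in $A$, so it eventually leaves every $S_k$. Hence each of these maps, extended by the identity on $X$, is a retraction.

### 4.2. The operator

Choose a locally finite open cover $(W_i)_{i\in I}$ of the space $Y\setminus X$ and continuous maps $\rho_i:W_i\to X$ such that
$$\max_{i:\,y\in W_i}d(y,\rho_i(y))\to0\quad\text{as $y\notin X$ tends to a point of }X.\tag{5}$$
If $X$ is a piecewise retract, take $I$ finite. Otherwise take a locally finite refinement of $(U_z)$ and constant maps, using (4).

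Take a partition of unity $(\lambda_i)$ on $Y\setminus X$ with $\operatorname{supp}\lambda_i\subset W_i$, and let $i(y,t)$ be its sampler. Take continuous $\chi_i:Y\setminus X\to[0,1]$, supported in $W_i$ and equal to $1$ on $\operatorname{supp}\lambda_i$. For $y\notin X$ put
$$\xi_y(t)=\rho_{i(y,t)}(y),\qquad r(y)=\tfrac12\max_{i:\,y\in W_i}\chi_i(y)\,d(y,\rho_i(y)).$$
For $x\in X$ put $\xi_x\equiv x$ and $r(x)=0$. By (5), $r:Y\to[0,\frac12]$ is continuous. Its zero set is $X$, and
$$d(y,\xi_y(t))\le2r(y)\quad\text{for all }y,t.\tag{6}$$
The random map $\xi$ is continuous at points of $X$ by (6). It is continuous elsewhere by Lemma 2 and the continuity of the $\rho_i$.

It is also compactly supported. Indeed, let $y_n\to y$ and let $x_n$ be a value of $\xi_{y_n}$. If $y\in X$, then $x_n\to y$ by (6). Otherwise, along a subsequence, $x_n=\rho_i(y_n)$ with $i$ fixed and $y_n\in\operatorname{supp}\lambda_i$, so $x_n\to\rho_i(y)$.

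Under the hypotheses of (b), choose a sequence $(z_k)_{k\ge0}$ in $X$ without cluster points and a proper continuous $g:Y\to[0,\infty)$. Put
$$\eta_y(t)=z_{\lfloor g(y)+t\rfloor},\qquad t\in[0,1).$$
This random map is compactly supported. It is continuous since $\mathbb P(\eta_y\ne\eta_{y'})\le|g(y)-g(y')|$. If the hypotheses of (b) fail, put $\eta=c$. Define
$$T=\tfrac12(D_{\xi*c}+D_{\xi*\eta}).$$
By Lemma 1 and (3), $T$ is a strong metric extender. For every pseudometric $p$, formulas (2) and (3) give
$$Tp(y,y')\ge\tfrac14\,p(a,b)\max\{r(y),r(y')\}\,d(y,y'),\tag{7}$$
$$Tp(y,y')\ge\tfrac12\,D_\xi p(y,y'),\tag{8}$$
$$Tp(y,y')\ge\tfrac12\min\{r(y),r(y')\}\,D_\eta p(y,y'),\tag{9}$$
$$Tp(a,y)\ge\tfrac12\,r(y)\,\mathbb E\,p(a,\eta_y).\tag{10}$$

### 4.3. Preservation properties

**Domination.** Let $p$ be a metric. Suppose that $Tp(y_n,y_n')\to0$ while $d(y_n,y_n')\ge\varepsilon>0$. By (7), $r(y_n)\to0$ and $r(y_n')\to0$. By (8), there are values $x_n$ of $\xi_{y_n}$ and $x_n'$ of $\xi_{y_n'}$ with $p(x_n,x_n')\to0$. By (6), $\liminf d(x_n,x_n')\ge\varepsilon$.

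This is impossible if $p$ is uniformly dominating. It is also impossible if $p$ is dominating and $y_n'=y$ is constant, because then $r(y)=0$ and $x_n'=y$. So $T$ preserves both classes. As it preserves continuity, it preserves admissible metrics.

**Completeness.** Let $p$ be complete and admissible, and let $(y_n)$ be $Tp$-Cauchy. Since $Tp$ is admissible, it suffices to find a subsequence converging in $Y$. We may assume that $\sum_nTp(y_n,y_{n+1})<\infty$, and that either $r(y_n)\to0$ or $\inf_nr(y_n)>0$.

In the first case, (8) and monotone convergence give a $t$ with
$$\sum_np\big(\xi_{y_n}(t),\xi_{y_{n+1}}(t)\big)<\infty.$$
So $\xi_{y_n}(t)$ converges to some $x\in X$, and $y_n\to x$ by (6).

In the second case, $(y_n)$ is $d$-Cauchy by (7), which proves (a). Under the hypotheses of (b), use (9) instead to find a $t$ for which $\eta_{y_n}(t)$ converges. As $(z_k)$ has no cluster point, $g(y_n)$ is bounded. Hence $(y_n)$ has a convergent subsequence.

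**Properness.** Assume the hypotheses of (b). Let $p$ be proper and let $Tp(a,y_n)$ be bounded. We must find a convergent subsequence, and may again assume one of the two cases above.

If $r(y_n)\to0$, then (8) gives values $x_n$ of $\xi_{y_n}$ with $p(a,x_n)$ bounded. A subsequence of $(x_n)$ converges, and by (6) so does the corresponding subsequence of $(y_n)$.

If $\inf_nr(y_n)>0$, then $\mathbb E\,p(a,\eta_{y_n})$ is bounded by (10). Since $p(a,z_k)\to\infty$, the sequence $g(y_n)$ is bounded, so $(y_n)$ lies in a compact set.

**Total boundedness.** Assume the hypotheses of (c), and let $p$ be a totally bounded pseudometric. For fixed $m$, the step functions $[0,1)\to X$ with at most $m$ steps are totally bounded for the pseudometric $\int_0^1p(f(t),f'(t))\,dt$. To see this, move their values into a finite net and their breakpoints onto a finite grid.

Since $I$ is finite, $D_\xi p$ is totally bounded. So is $D_cp$, by Lemma 3. So is $D_\eta p$, since either $\eta=c$ or each $\eta_y$ has at most two steps. By (2),
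$$Tp(y,y')\le(D_\xi p+D_cp+D_\eta p)(y,y')+\|p\|\,|r(y)-r(y')|.$$
The right side is a finite sum of totally bounded pseudometrics, so $Tp$ is totally bounded. ∎

## 5. Proof of Theorem C(1)

Write $\mathbb T=\mathbb R/\mathbb Z$. The obstruction comes from the following lemma.

**Lemma 5.** *Let $q>k\ge1$ with $q$ prime. Let $g:\mathbb T^k\to[0,\infty)$ be continuous, with $\sum_{qw=z}g(w)\le M$ for every $z$. Then there is a $z$ such that $g(w)\le M/(k+1)$ for all $w$ with $qw=z$.*

*Proof.* List the values of $g$ on the fibre over $z$ as $g_1(z)\ge g_2(z)\ge\cdots$. These are continuous functions of $z$. It suffices to find $z$ with $g_1(z)=g_{k+1}(z)$. If there is none, the open sets $W_j=\{g_j>g_{j+1}\}$, $1\le j\le k$, cover $\mathbb T^k$.

For $z\in W_j$, let $s_j(z)$ be the sum of the $j$ points of the fibre where $g$ is largest. The map $s_j$ is continuous, and $qs_j(z)=jz$. Choose integers with $\alpha j+\beta q=1$. Then $z=q(\alpha s_j(z)+\beta z)$ on $W_j$. So the inclusion $W_j\to\mathbb T^k$ factors through multiplication by $q$, and induces zero on $H^1(\,\cdot\,;\mathbb F_q)$.

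Thus the $j$th standard generator $e_j\in H^1(\mathbb T^k;\mathbb F_q)$ lifts to $H^1(\mathbb T^k,W_j;\mathbb F_q)$. The cup product $e_1\cdots e_k$ then comes from $H^k(\mathbb T^k,\bigcup_jW_j;\mathbb F_q)=0$. But this product is nonzero. ∎

For each $k\ge1$ fix a prime $q_k>k$. Define the compact groups
$$K_k=(\mathbb T^k)^{\{0,1,2,\dots\}},\qquad G_k=\{u\in K_k:q_ku_{j+1}=u_j\text{ for all }j\},$$
and the topological sums
$$Y=\{a\}\sqcup\bigsqcup_kK_k,\qquad X=\{a\}\sqcup\bigsqcup_kG_k.$$

Suppose an operator $T$ as in Theorem C(1) exists. By positivity it is bounded, with norm $C=\|T1\|$. For $f\in C_b(X)$ write $\Delta f(u,v)=|f(u)-f(v)|$. If $\rho$ is a totally bounded admissible metric on $X$, so is $\Delta f+\varepsilon\rho$. Letting $\varepsilon\to0$ shows that every $T\Delta f$ is a totally bounded pseudometric. We construct an $f$ for which this fails.

**Step 1.** *Let $\varepsilon\ge2C/(k+1)$. There are $y\in K_k$, $x\in G_k$, and finitely many continuous $\varphi_i:X\to[0,1]$ with the following properties. They vanish off $G_k$, the sets $\{\varphi_i>0\}$ are pairwise disjoint, and, with $\Phi=\sum_i\varphi_i$ and $H(u,v)=2-\Phi(u)-\Phi(v)$,*
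$$\Phi(x)=1,\qquad TH(y,x)\le\varepsilon,\qquad T\Delta\varphi_i(y,a)\le\varepsilon\ \text{ for all }i.\tag{11}$$

Write $q=q_k$, and put $\theta(\tau)=\prod_{j=1}^k|\cos\pi\tau_j|$ for $\tau\in\mathbb T^k$. Let $\Phi^\tau(u)=\theta(u_0-\tau)$ on $G_k$, and $\Phi^\tau=0$ elsewhere. Put $H^\tau(u,v)=2-\Phi^\tau(u)-\Phi^\tau(v)$.

The function $(y,x)\mapsto TH^{x_0}(y,x)$ is continuous on $K_k\times G_k$ and vanishes when $y=x$. By uniform continuity there is an $m$ such that it is at most $\varepsilon$ whenever $y_j=x_j$ for all $j\le m$.

Put $\delta=\frac12q^{-m-1}$ and $B=[-\delta,\frac1q-\delta)^k\subset\mathbb T^k$. The function $\psi(\tau)=1_B(\tau)\theta(q^{m+1}\tau)$ is continuous, since its second factor vanishes on $\partial B$. For $w\in\mathbb T^k$, let $\varphi_w(u)=\psi(u_{m+1}-w)$ on $G_k$, and $\varphi_w=0$ elsewhere.

For fixed $z$, the sets $w+B$ with $qw=z$ partition $\mathbb T^k$. So the corresponding sets $\{\varphi_w>0\}$ are disjoint. Since $q^{m+1}u_{m+1}=u_0$ on $G_k$,
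$$\sum_{qw=z}\varphi_w=\Phi^{q^mz}.$$

Let $\iota(z)=(q^mz,q^{m-1}z,\dots,z,0,0,\dots)\in K_k$. The function $g(w)=T\Delta\varphi_w(\iota(qw),a)$ is continuous and nonnegative. Its fibre sums are at most $2C$, because $\sum_{qw=z}\Delta\varphi_w\le2$. Take $z$ from Lemma 5, put $y=\iota(z)$, and choose $x\in G_k$ agreeing with $y$ in coordinates $0,\dots,m$. The functions $\varphi_w$ with $qw=z$ satisfy (11).

**Step 2.** For $n\ge1$, apply Step 1 with $\varepsilon_n=2^{-n}/20$ and pairwise distinct values of $k$. This gives $y^n$, $x^n$, $(\varphi_i)_{i\in I_n}$, $\Phi_n$ and $H_n$, with disjoint index sets $I_n$. For $n<l$, $i\in I_n$ and $j\in I_l$, put
$$h_{ij}(u,v)=\min\{\varphi_i(u),\varphi_j(v)\}+\min\{\varphi_j(u),\varphi_i(v)\},\qquad w_{ij}=Th_{ij}(y^n,y^l)\ge0.$$
Disjointness gives $h_{ij}\le\Delta\varphi_j$ and
$$\sum_{I_n\times I_l}h_{ij}=\tfrac12\big(\Delta\Phi_n+\Delta\Phi_l-\Delta(\Phi_n+\Phi_l)\big).$$
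Each of the three pseudometrics $P$ on the right is at most $\min\{H_n,H_l\}$. By the triangle inequality and (11),
$$|TP(y^n,y^l)-P(x^n,x^l)|\le\varepsilon_n+\varepsilon_l.$$
Their values at $(x^n,x^l)$ are $1,1,0$. Therefore
$$\tfrac34\le\sum_{I_n\times I_l}w_{ij}\le\tfrac54.\tag{12}$$

Put $b_{nl}=\sum_{j\in I_l}T\Delta\varphi_j(y^n,x^n)$. Since $\sum_{l>n}\sum_{j\in I_l}\Delta\varphi_j\le H_n$, positivity gives $\sum_{l>n}b_{nl}\le\varepsilon_n$. For $j\in I_l$ we have $\Delta\varphi_j(x^n,a)=0$. The triangle inequality along $y^n,x^n,a,y^l$ then yields
$$w_{ij}\le T\Delta\varphi_j(y^n,y^l)\le b_{nl}+\varepsilon_l.\tag{13}$$

Choose independent uniform signs $s_i$, and put $Z_{nl}=\sum_{I_n\times I_l}s_is_jw_{ij}$. By (12) and (13), $\mathbb EZ_{nl}^2=\sum w_{ij}^2\le\frac54(b_{nl}+\varepsilon_l)$. Chebyshev's inequality gives
$$\sum_{n<l}\mathbb P\big(|Z_{nl}|\ge\tfrac12\big)\le5\sum_{n<l}(b_{nl}+\varepsilon_l)\le5\sum_ll\,\varepsilon_l=\tfrac12.$$
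So we can fix signs with $|Z_{nl}|<\frac12$ for all $n<l$.

The function $f=\sum_is_i\varphi_i$ is bounded and continuous. At each point at most one $h_{ij}$ with $(i,j)\in I_n\times I_l$ is nonzero, and $\Delta f\ge2h_{ij}$ when $s_i\ne s_j$. Hence $\Delta f\ge\sum_{I_n\times I_l}(1-s_is_j)h_{ij}$, and
$$T\Delta f(y^n,y^l)\ge\tfrac34-\tfrac12=\tfrac14\qquad(n<l).$$
This contradicts the total boundedness of $T\Delta f$. ∎

## 6. Proof of Theorem C(2)

The analogous obstruction for functions goes back to Lindenstrauss and Pełczyński; see [Pe]. Step 3 below is a discrete version of an argument of Naor [Na]. We use Phillips' lemma [Ph]: if $\Lambda_j\in\ell_\infty^*$ tend to zero pointwise, then $\sum_i|\Lambda_j(e_i)|\to0$, where $e_i$ are the unit vectors.

For integers $N,m\ge2$, let $Y_{N,m}=\{-1,1\}^{N^m}$. Give it the metric
$$d=\min\{1,\ h/(N2^m)\},$$
where $h$ is the Hamming distance. Let $X_{N,m}$ be a maximal subset whose distinct points satisfy $h\ge2^m$. Put
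$$Y=\{a\}\sqcup\bigsqcup_{N,m}Y_{N,m},\qquad X=\{a\}\sqcup\bigsqcup_{N,m}X_{N,m},$$
with distance $1$ between different pieces. Then $Y$ is countable, complete, bounded and topologically discrete.

Let $\mathcal P$ be the cone of bounded uniformly continuous pseudometrics on $X$. Suppose $T$ is an additive extension map as in Theorem C(2).

**Step 1: passing to functions.** Extend $T$ additively to $\mathcal P-\mathcal P$. For each $y$, the numbers $Tp(y,a)$ with $p\in\mathcal P$ and $\|p\|\le1$ are bounded. Otherwise choose such $p_j$ with $Tp_j(y,a)\ge4^j$. Then $p=\sum_j2^{-j}p_j$ satisfies $Tp(y,a)\ge2^j$ for every $j$, since $p-2^{-j}p_j\in\mathcal P$.

Let $f$ be bounded and uniformly continuous on $X\setminus\{a\}$. Define $\hat f(x,a)=\hat f(a,x)=f(x)$ for $x\ne a$, and $\hat f=0$ elsewhere. Then $\hat f=p_1-p_2$, where $p_1,p_2\in\mathcal P$ both equal $|f(x)-f(x')|$ for $x,x'\ne a$, and
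$$p_1(x,a)=2\|f\|+f(x),\qquad p_2(x,a)=2\|f\|\qquad(x\ne a).$$
So $Lf(y)=T\hat f(y,a)$ is a uniformly continuous extension of $f$. For each $y$, the map $f\mapsto Lf(y)$ is additive and bounded on a ball. It is therefore a bounded linear functional.

**Step 2: a common modulus.** Let $\mathcal L_{N,m}$ consist of the 1-Lipschitz functions $X_{N,m}\to[-1,1]$, extended by zero. Put
$$\omega(\delta)=\sup\{|Lf(y)-Lf(y')|:\ N,m\ge2,\ f\in\mathcal L_{N,m},\ y,y'\in Y_{N,m},\ d(y,y')\le\delta\}.$$
We claim that $\omega(\delta)\to0$ as $\delta\to0$. Otherwise there are $f_j,y_j,y_j'$ as above with $d(y_j,y_j')\to0$ and $|Lf_j(y_j)-Lf_j(y_j')|\ge\varepsilon>0$. Since each piece is finite, we may assume that different $j$ use different pieces.

For $t\in\ell_\infty$, the function $F_t=\sum_it_if_i$ is bounded and Lipschitz. Hence the bounded linear functionals $\Lambda_j(t)=LF_t(y_j)-LF_t(y_j')$ tend to zero pointwise. But $|\Lambda_j(e_j)|\ge\varepsilon$, contradicting Phillips' lemma.

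**Step 3: the contradiction.** Fix $N$ with $4\omega(1/N)+4/N\le\frac12$. For any $m\ge2$, put $n=N^m$ and give $\mathbb R^n$ the norm $\|v\|=(\frac1n\sum_i|v_i|^m)^{1/m}$. On $Y_{N,m}$ we have
$$\|y-y'\|=2h(y,y')^{1/m}/N\le2.$$
If $h\ge2^m$, then $2h^{1/m}/N\le4h/(N2^m)$. So $\|x-x'\|\le4d(x,x')$ on $X_{N,m}$.

Extend the coordinate functions of $X_{N,m}$ by zero and apply $L$. This gives $G:Y_{N,m}\to\mathbb R^n$ with $G(x)=x$ on $X_{N,m}$. For each linear functional $\ell$ of norm one, the restriction of $\ell/4$ to $X_{N,m}$ belongs to $\mathcal L_{N,m}$. By linearity of $L$,
$$\|G(y)-G(y')\|\le4\omega(d(y,y')).$$
Every $y$ has Hamming distance less than $2^m$ from a point of $X_{N,m}$. Therefore $\|G(y)-y\|\le4\omega(1/N)+4/N\le\frac12$, and so $\frac1n\sum_iy_iG_i(y)\ge\frac12$.

Averaging over $y$, we find an $i$ for which $y_iG_i(y)$ has mean at least $\frac12$. Hence some $y,y'$ differing only in coordinate $i$ satisfy $|G_i(y)-G_i(y')|\ge1$. Then
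$$\frac1N=n^{-1/m}\le\|G(y)-G(y')\|\le4\,\omega\Big(\frac1{N2^m}\Big).$$
Letting $m\to\infty$ contradicts Step 2. ∎

## References

- **[Ba1]** T. Banakh, *AE(0)-spaces and regular operators extending (averaging) pseudometrics*, Bull. Polish Acad. Sci. Math. 42 (1994), 197–206.
- **[Ba2]** T. Banakh, *On regular operators extending (pseudo)metrics*, arXiv:2511.20374.
- **[BB]** T. Banakh, C. Bessaga, *On linear operators extending [pseudo]metrics*, Bull. Polish Acad. Sci. Math. 48 (2000), 35–49; arXiv:1202.1381.
- **[BBK]** T. Banakh, V. Bogachev, A. Kolesnikov, *Topological spaces with the strong Skorokhod property*, Georgian Math. J. 8 (2001).
- **[BBST]** T. Banakh, N. Brodskiy, I. Stasyuk, E. D. Tymchatyn, *On continuous extension of uniformly continuous functions and metrics*, Colloq. Math. 116 (2009), 191–202.
- **[BP]** T. Banakh, O. Pikhurko, *On linear functorial operators extending pseudometrics*, Comment. Math. Univ. Carolin. 38 (1997), 343–348.
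- **[BD]** D. Blackwell, L. Dubins, *An extension of Skorohod's almost sure representation theorem*, Proc. Amer. Math. Soc. 89 (1983), 691–692.
- **[Bo]** C. Borges, *On stratifiable spaces*, Pacific J. Math. 17 (1966), 1–16.
- **[I1]** Y. Ishiki, *Extending proper metrics*, Topology Appl. (2023).
- **[I2]** Y. Ishiki, *An isometric extensor of metrics*, arXiv:2407.03030.
- **[Na]** A. Naor, *Uniform nonextendability from nets*, arXiv:1506.05391.
- **[Os]** P. Ostrand, *Covering dimension in general spaces*, General Topology Appl. 1 (1971), 209–221.
- **[Pe]** A. Pełczyński, *Linear extensions, linear averagings, and their applications to linear topological classification of spaces of continuous functions*, Dissertationes Math. 58 (1968).
- **[Ph]** R. S. Phillips, *On linear transformations*, Trans. Amer. Math. Soc. 48 (1940), 516–541.
- **[Pi]** O. Pikhurko, *Extending metrics in compact pairs*, Mat. Stud. 3 (1994), 103–106.
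- **[RZ]** D. Repovš, M. Zarichnyi, *Nonexistence of linear operators extending Lipschitz (pseudo)metric*, arXiv:1207.2952.
- **[TZ]** E. D. Tymchatyn, M. Zarichnyi, *On simultaneous linear extensions of partial (pseudo)metrics*, arXiv:math/0211215.
- **[Za]** M. Zarichnyi, *Regular linear operators extending metrics: a short proof*, Bull. Polish Acad. Sci. Math. 44 (1996).
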